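# Building Globally Convergent Design Engines From Statistical Physics Models

Claude

*Autonomous unpublished manuscript*

## Abstract

The design engine of Miskin, Khaira, de Pablo and Jaeger tunes a material using the micro-states that a simulation produces. It is a local search, and its advantage over black-box optimization was shown by example. Here we construct an engine that uses the same simulations to find a global optimum. Suppose a model has $d$ parameters and generalized forces of size $L$, and that the rewarded states respond to $k\le d$ of the parameters with forces of size $w\le L$. Our engine comes within $\epsilon$ of the best design after drawing

$$w^{k/2}\left(d\,\epsilon^{-1-k/2}+\epsilon^{-2}\right)$$

micro-states, up to logarithms and a constant depending on $k$. We prove that both terms are necessary in the worst case. Black-box optimizers and the original engine can require $(L/d)^d$ micro-states even when $k=0$. The new engine evaluates no partition function, inverts no Fisher matrix, and keeps its guarantee at first-order phase transitions.

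## 1. Significance Statement

When a design program stops, its user wants to know whether a better material was missed. A grid search settles this, but a phase can occupy a window of couplings whose width is inversely proportional to the system size. We show that micro-state information reduces the dependence on system size to at most the square root of that of a grid search. Parameters that act only on competing structures add just a linear factor. In the worst case, no method that learns about a material by sampling it can do essentially better.

## 2. Introduction

Inverse design seeks parameters $\lambda$ for which the configurations $x$ of a material score well under a goal $f(x)$ [1,2]. Miskin et al. [1] proposed the flow

$$\dot\lambda=\langle\nabla\ln\rho\,\nabla\ln\rho^{\mathsf T}\rangle^{-1}\,\langle(f-\langle f\rangle)\nabla\ln\rho\rangle, \tag{1}$$

which applies information-geometric optimization [3] to the physical distribution $\rho$. They bounded its sampling error to leading order in the time step, treating the Fisher matrix as exact. They gave no guarantee on the final design. Indeed, for a fixed goal eqn. 1 is a gradient ascent, and it stops at any local maximum.

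Global guarantees exist in more restricted settings. Matching a prescribed ensemble and maximizing the yield of one structure are convex problems when the couplings enter linearly [4–6]. For general goals, Lipschitz bandit methods [7] and their refinement with sample feedback [8] give worst-case costs of order $L^d\epsilon^{-d-2}$. Methods based on mediator feedback [9] exploit the overlap between ensembles, but they need normalized likelihood ratios. Deterministic methods for indefinite quadratics and differences of convex functions [10,11] attain exponents equal to half an effective dimension, as we do, but they need function values. In our setting those ratios and values are free-energy differences, and a single one can cost order $L/\epsilon^2$ samples [12].

The question we address is how many micro-states global design requires. We answer it with a new engine and a matching lower bound. To our knowledge, this is the first tight bound for the problem.

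## 3. Deriving the Tethered Engine

Let the allowed parameters form a compact convex set $\Lambda\subset[-1,1]^d$. Writing $U=-H/k_BT$, the model and objective are

$$\rho_\lambda(dx)=e^{U(x,\lambda)-z(\lambda)}\,\nu(dx),\qquad J(\lambda)=\langle f\rangle_\lambda,\qquad J^*=\max_\Lambda J, \tag{2}$$

where $z$ is the log partition function and $0\le f\le1$. We use the standard sampling-oracle model [12]. An optimizer knows $\Lambda$, $U$ and $f$. It learns about the density of states $\nu$ only by choosing $\lambda\in\Lambda$ and receiving an independent draw from $\rho_\lambda$. Its cost is the number of draws.

Derivatives are taken with respect to $\lambda$, and $|\cdot|$ is the Euclidean norm. For known numbers $0\le k\le d$ and $1\le w\le L$, we assume the following.

* **(A1)** $U(x,\cdot)$ is convex and differentiable, and $z$ is finite, on an open convex set containing $\Lambda$.
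* **(A2)** $\langle|\partial_iU|\rangle_\lambda\le L$ for all $i$ and all $\lambda\in\Lambda$.
* **(A3)** If $f(x)>0$, then $U(x,\lambda)$ depends on $\lambda$ only through $u=(\lambda_1,\dots,\lambda_k)$. Moreover $|\langle f\,\partial_iU\rangle_\lambda|\le w\langle f\rangle_\lambda$ for $i\le k$ and $\lambda\in\Lambda$.

We call $k$ the *rank* of the goal and $w$ its *width*.

Canonical ensembles $U=\lambda\cdot h(x)$ have the required convexity. So does any model with $\nabla^2U\succeq-cI$ once we add $c|\lambda|^2/2$ to $U$, which leaves $\rho_\lambda$ unchanged. If $|\partial_iU|\le L$ everywhere, then **every** goal satisfies (A3) with $k=d$ and $w=L$. We assume nothing about the shape of $J$.

To construct the engine, tether $u$ by a spring to an *anchor* $y\in\mathbb R^k$:

$$\Phi_y(\lambda)=z(\lambda)+\frac w2|u-y|^2. \tag{3}$$

This function is convex by Hölder's inequality. We call $\lambda\in\Lambda$ *$\eta$-relaxed for $y$* if $\Phi_y(\lambda)\le\min_\Lambda\Phi_y+\eta$. At an interior minimum, $y=u+\langle\nabla_uU\rangle/w$, so the anchor combines a field with its conjugate order parameter. A first-order transition is narrow in the field but wide in the anchor. Minimizing eqn. 3 is Moreau's proximal map, which has been used to smooth differences of convex functions [13]. The Gaussian ensemble unfolds transitions in a related way [14].

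The first useful property is that the global peak becomes broad. There is a point $y^*\in[-2,2]^k$ such that every design that is $\eta$-relaxed for $y$ satisfies

$$J(\lambda)\ge J^*\exp\left(-\eta-\frac w2|y-y^*|^2\right). \tag{4}$$

A peak of width $1/L$ in $d$ directions thus becomes one of width at least $1/\sqrt w$ in $k$ directions.

The second property is that nearby anchors are cheap to compare. Let $\lambda$ and $\lambda'$ be $\eta$-relaxed for $y$ and $y'$. Draw $x\sim\rho_\lambda$ and $x'\sim\rho_{\lambda'}$ independently, and set

$$X=[f(x)-f(x')]\tanh\frac{U(x,\lambda)+U(x',\lambda')-U(x,\lambda')-U(x',\lambda)}2. \tag{5}$$

The weight is the one used in virtual-move and infinite-swapping replica exchange [15]. The tether controls its variance:

$$\mathbb EX=J(\lambda)-J(\lambda'),\qquad \mathbb EX^2\le4\eta+\frac w2|y-y'|^2. \tag{6}$$

We combine these properties in a multilevel scheme [16]. Fix $0<\epsilon,\delta\le1/2$. Let $m$ be the least integer with $4^{-m}\le\epsilon/2$, and put $\eta=4^{-m}/2$ and $n_0=\lceil2\sqrt{kw}\rceil$.

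1. **Place anchors.** For $j=0,\dots,m$, divide $[-2,2]^k$ into $(2^jn_0)^k$ equal cubes. Their centers are the level-$j$ anchors, and the nesting of cubes assigns each anchor with $j\ge1$ a parent. Let $M$ be the total number of anchors.
2. **Relax.** Find an $\eta$-relaxed design for each anchor, with failure probability $\delta/2M$, by the procedure of Section 8.3.
3. **Compare.** Put $A=128(m+1)\epsilon^{-2}\ln(4M/\delta)$. At each level-0 design, average $\lceil A\rceil$ draws of $f$. At each level-$j$ design with $j\ge1$, average $\lceil4^{-j}A\rceil$ draws of $X$ against its parent.
4. **Select.** Score each level-$m$ design by summing these averages over its ancestry, itself included. Return the design with the highest score.

If $k=0$ there is no spring, and we return a single $\eta$-relaxed design.

**Theorem 1.** *Under (A1)–(A3), the engine returns $\hat\lambda$ with $J(\hat\lambda)\ge J^*-\epsilon$ with probability at least $1-\delta$. It draws at most*

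$$C_k\,w^{k/2}\left(\frac d{\epsilon^{1+k/2}}+\frac1{\epsilon^2}\right)\ln^3\frac{dL}{\epsilon\delta} \tag{7}$$

*micro-states, where $C_k$ depends only on $k$.*

Steps 1 and 2 never evaluate $f$, so one list of designs serves every goal satisfying (A3). All proofs are in the Supplementary Information.

## 4. Comparison Against Black-box and Natural-Gradient Optimizers

Call an optimizer *reward-driven* if, until it first sees a state with $f>0$, its queries and its answer depend only on its own random seed. Every black-box optimizer that receives sampled values or sample averages of $f$ is reward-driven. So is eqn. 1 evaluated with sample covariances, because those covariances vanish when all sampled rewards agree. This holds for raw or rank-transformed $f$, with any time step and with random restarts.

**Theorem 2.** *For every $d$ and $L\ge1$ there is a family of canonical ensembles with $|\partial_iU|\le L$, a rank-0 goal and $J^*=1/2$, with the following property. Any reward-driven optimizer that attains $J\ge1/4$ with probability at least $2/3$ on every member needs at least $\frac13(L/d)^d-4$ micro-states.*

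On this family our engine needs $O(d\ln^3(2dL))$ micro-states, so the separation is exponential in $d$. Even if it is not told the rank and runs with $k=d$, its cost at fixed $d$ grows as $L^{d/2}$ up to logarithms. The gain arises because a sample of a competing phase shows how to destabilize that phase, even when the sample earns no reward.

## 5. Comparison Against Arbitrary Optimizers

A different use of micro-states might be hoped to do better still. The next result rules this out.

**Theorem 3.** *Let $1\le k\le d$, $L\ge w\ge10^5k$ and $\epsilon\le1/40$. Suppose an optimizer draws at most $N$ micro-states and attains $J\ge J^*-\epsilon$ with probability at least $2/3$ on every problem satisfying (A1)–(A3). Then, for a constant $c_k>0$ depending only on $k$:*

*(a) $N\ge c_k\,w^{k/2}\epsilon^{-2}$.*

*(b) If $d\ge k+2$ and $L\ge kw/\epsilon^2$, then also $N\ge c_k\,d\,w^{k/2}\epsilon^{-1-k/2}$.*

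*Both bounds hold already for canonical ensembles with finitely many states.*

Under the conditions of (b), eqn. 7 is therefore optimal in $d$, $w$ and $\epsilon$ simultaneously, up to the logarithm. The accuracy exponent is $\max\{2,1+k/2\}$. Below rank two it is set by the noise in measuring the goal. Above rank two it is set by the search for rare competitors, each of which lowers the yield slightly in a small region.

For unrestricted goals, with $k=d$ and $w=L$, part (a) shows that the scaling $L^{d/2}$ is optimal. It also gives the optimal accuracy exponent when $d\le2$. We do not determine that exponent when $k=d\ge3$.

## 6. Designing Magnets, Polymers and Protocols

The Ising problem of [1] has $n$ spins and two couplings, which we restrict to $[-1,1]$ in thermal units. Taking $k=d=2$ and $w=L=n$, any goal with values in $[0,1]$ is globally optimized with $n/\epsilon^2$ micro-states, up to logarithms. The Lipschitz guarantee is $n^2/\epsilon^4$.

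Self-assembly goals can have low rank. In a canonical ensemble, subtract $\lambda\cdot h(x_0)$ from $U$ for one rewarded state $x_0$. After a linear change of parameters, $k$ is the affine dimension of $\{h(x):f(x)>0\}$. A goal that rewards $R$ contact graphs in a square-well model therefore has $k\le R-1$, however many competitors exist. Consider a square-well version of the six-bead chain of [1]. An octahedron is specified by its three non-touching pairs, and five such pairings avoid the backbone. Hence $k\le4$, although $d=10$.

The micro-state may also be a trajectory. Take an $n$-step Markov process whose log transition probabilities have uniformly bounded first and second derivatives in $d$ protocol parameters. After the quadratic shift of Section 3, Theorem 1 applies with $k=d$ and $w=L=O(n)$. Detailed balance is not needed.

## 7. Conclusions

Tethering turns a statistical model into an optimizer with a finite-sample global guarantee. The guarantee improves on every black-box method and on the natural-gradient engine, and it is optimal in the sense of Theorem 3.

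Our results are theoretical, and we report no simulations. They count independent micro-states. They do not count arithmetic, such as computing centroids, or equilibration time, which can be long near coexistence. Including the cost of equilibration is the natural next step.

## 8. Supplementary Information

### 8.1 Eqn. 4 as a consequence of convexity

We may assume $J^*>0$. Both $z$ and $z+\ln J$ are finite and convex near $\Lambda$, so $J$ is continuous and has a maximizer $\lambda^*$. Put

$$s=\langle f\,\nabla_uU\rangle_{\lambda^*}/J^*,\qquad y^*=u^*+s/w.$$

By (A3), $y^*\in[-2,2]^k$. Let $\Delta=u-u^*$. Convexity of $U$, followed by Jensen's inequality for the distribution $f\rho_{\lambda^*}/J^*$, gives

$$J(\lambda)=e^{z(\lambda^*)-z(\lambda)}\left\langle fe^{U(\cdot,\lambda)-U(\cdot,\lambda^*)}\right\rangle_{\lambda^*}\ge J^*e^{z(\lambda^*)-z(\lambda)+s\cdot\Delta}.$$

Expanding $\Phi_y(\lambda)\le\Phi_y(\lambda^*)+\eta$ gives

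$$z(\lambda)-z(\lambda^*)-s\cdot\Delta\le\eta-\frac w2|\Delta|^2+w\Delta\cdot(y-y^*)\le\eta+\frac w2|y-y^*|^2.$$

Together these prove eqn. 4. ∎

### 8.2 Eqn. 6 as an overlap bound

Let $\bar\lambda=(\lambda+\lambda')/2$ and $\Delta=(u-u')/2$. Adding $\Phi_y(\lambda)\le\Phi_y(\bar\lambda)+\eta$ to its primed counterpart gives

$$z(\lambda)+z(\lambda')-2z(\bar\lambda)\le2\eta-w|\Delta|^2+w\Delta\cdot(y-y')\le2\eta+\frac w4|y-y'|^2.$$

By convexity of $U$, the overlap $B=\int\sqrt{\rho_\lambda\rho_{\lambda'}}$ therefore obeys

$$B^2\ge e^{2z(\bar\lambda)-z(\lambda)-z(\lambda')}\ge1-2\eta-\frac w4|y-y'|^2.$$

Let $P$ and $Q$ be the densities of $\rho_\lambda\otimes\rho_{\lambda'}$ and $\rho_{\lambda'}\otimes\rho_\lambda$. The partition functions cancel in $P/Q$, so the hyperbolic tangent in eqn. 5 equals $(P-Q)/(P+Q)$. Since $X$ is unchanged by exchanging $x$ and $x'$, its moments can be computed under $(P+Q)/2$:

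$$\mathbb EX=\tfrac12\int[f(x)-f(x')](P-Q)=J(\lambda)-J(\lambda'),$$

$$\mathbb EX^2\le\tfrac12\int\frac{(P-Q)^2}{P+Q}\le\int(\sqrt P-\sqrt Q)^2=2(1-B^2).$$

This proves eqn. 6. ∎

### 8.3 Relaxing the tether from samples

We find an $\eta$-relaxed design with failure probability at most $\beta\le1/2$. The procedure uses $T$ batches of $b$ samples, where

$$T=\left\lceil30d\ln\frac{2dL}{\eta\beta}\right\rceil,\qquad b=\left\lceil\frac2\eta\ln\frac{2T}\beta\right\rceil.$$

It is the classical center-of-gravity method with an accuracy certificate [17]. We use Grünbaum's theorem [18]: a hyperplane through the centroid of a convex body leaves at most a fraction $1-1/e$ of its volume on either side. Volumes are taken in the affine hull of $\Lambda$.

Start with $\Lambda_1=\Lambda$. At step $t$, draw $x_1,\dots,x_b$ at the centroid $\lambda_t$ of $\Lambda_t$, and set

$$g_t=\frac1b\sum_{i=1}^b\nabla U(x_i,\lambda_t)+w(u_t-y,0),\qquad \Lambda_{t+1}=\{\lambda\in\Lambda_t:g_t\cdot(\lambda-\lambda_t)\le0\}.$$

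If $g_t\cdot\lambda$ is constant on $\Lambda$, stop and return $\lambda_t$. Otherwise, after $T$ steps, return $\sum_t\alpha_t\lambda_t$, where the probability vector $\alpha$ minimizes $\max_{\lambda\in\Lambda}\sum_t\alpha_t\,g_t\cdot(\lambda_t-\lambda)$.

*Sampling error.* Fix a minimizer $\lambda^\circ$ of $\Phi_y$. Convexity of $U$ gives

$$\left\langle e^{(\lambda^\circ-\lambda_t)\cdot\nabla U}\right\rangle_{\lambda_t}\le e^{z(\lambda^\circ)-z(\lambda_t)}.$$

Condition on the past and apply Markov's inequality to the product of $b$ such exponentials. This is the usual bound on apparent violations of the second law that follows from Jarzynski's equality [19]. Adding the tangent inequality for the spring, we obtain

$$\Phi_y(\lambda_t)-\Phi_y(\lambda^\circ)\le g_t\cdot(\lambda_t-\lambda^\circ)+\eta/2, \tag{8}$$

except with probability $e^{-b\eta/2}\le\beta/2T$.

Also $\mathbb E\|g_t\|_1\le d(L+3w)\le4dL$. Hence $\|g_t\|_1\le G:=8dLT/\beta$, except with probability $\beta/2T$. With probability at least $1-\beta$, both bounds hold at every step. On this event an early stop is correct by eqn. 8.

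*Termination.* Suppose some $\bar\lambda\in\Lambda$ had $g_t\cdot(\lambda_t-\bar\lambda)>\eta/2$ for all $t\le T$. Then $\Lambda_{T+1}$ would contain $\bar\lambda+\kappa(\Lambda-\bar\lambda)$ with $\kappa=\eta/4G$. Grünbaum's theorem would give $\kappa^d\le(1-1/e)^T$.

To see that this is impossible, put $Y=2dL/(\eta\beta)\ge2$. Then $T\le30Y^2$, and so

$$d\ln(1/\kappa)=d\ln(16YT)\le d\ln(480Y^3)<13.5\,d\ln Y\le0.45\,T<-T\ln(1-1/e).$$

No such $\bar\lambda$ exists. By the minimax theorem, the chosen $\alpha$ satisfies $\sum_t\alpha_tg_t\cdot(\lambda_t-\lambda^\circ)\le\eta/2$. Averaging eqn. 8 with weights $\alpha_t$ and using convexity of $\Phi_y$ shows that the output is $\eta$-relaxed. ∎

### 8.4 Error propagation through the levels: proof of Theorem 1

For $k=0$, the theorem follows from eqn. 4 and Section 8.3. Let $k\ge1$. All relaxations succeed with probability at least $1-\delta/2$. Condition on such an outcome of step 2.

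*Accuracy.* A level-$j$ cube has half-diagonal at most $2^{-j}/\sqrt w$. By eqn. 4, the level-$m$ anchor nearest $y^*$ has a design with

$$J\ge J^*e^{-4^{-m}}\ge J^*-\epsilon/2.$$

A parent anchor is a corner of its child's cube. Eqn. 6 therefore gives $\mathbb EX^2\le2\cdot4^{-m}+4^{-j}/2\le3\cdot4^{-j}$ at level $j\ge1$. The bound $3\cdot4^{-j}$ also covers the draws of $f$ at level 0.

By telescoping, each score is unbiased for the value of $J$ at its design. Its error is a sum of independent centered terms with total variance at most $3(m+1)/A$. Since $4^m<8/\epsilon$, each term has magnitude at most $2\cdot4^m/A\le16/(A\epsilon)$. Bernstein's inequality gives

$$\Pr(|\text{error}|>\epsilon/4)\le2\exp\left(-\frac{A\epsilon^2}{32[3(m+1)+4/3]}\right)\le\frac\delta{2M}.$$

With probability at least $1-\delta/2$, all scores are within $\epsilon/4$. The selected design then has $J\ge J^*-\epsilon$.

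*Cost.* We have $M\le2(2^mn_0)^k=O_k((w/\epsilon)^{k/2})$ and $\eta>\epsilon/16$. Step 2 thus costs $O_k\big((w/\epsilon)^{k/2}d\epsilon^{-1}\ln^2(dL/\epsilon\delta)\big)$. Since $4^{-m}A\ge1$, step 3 costs at most

$$4An_0^k\sum_{j=0}^m2^{j(k-2)}\le4An_0^k(m+1)\max\{1,(8/\epsilon)^{k/2-1}\}.$$

The sum of the two costs is bounded by eqn. 7. ∎

### 8.5 The hidden-phase problem: proof of Theorem 2

Take $\Lambda=[-1,1]^d$ and a hidden point $\mu$ uniform in $\Lambda$. The target state has $U=0$, $\nu=1$ and $f=1$. There are $2d$ competitors, with $U=\pm L\lambda_i$, $\nu=e^{\mp L\mu_i}/2d$ and $f=0$. Then

$$J(\lambda)=\left[1+\frac1d\sum_i\cosh L(\lambda_i-\mu_i)\right]^{-1}\le2\exp\left(-\frac Ld\sum_i|\lambda_i-\mu_i|\right)$$

by the arithmetic-geometric mean inequality. Thus $J^*=1/2$, and $\mathbb E_\mu J(\lambda)\le2(d/L)^d$ for each fixed $\lambda$.

Fix the optimizer's seed. The $N$ queries and the answer that it produces when all rewards are zero do not depend on $\mu$. The probability that one of those queries yields the target is at most $2N(d/L)^d$. By Markov's inequality, the probability that this answer has $J\ge1/4$ is at most $8(d/L)^d$. Hence $2/3\le(2N+8)(d/L)^d$. ∎

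### 8.6 The labeled-spin problem: proof of Theorem 3(a)

*Cells.* Consider $p\ge10^5k$ independent $\pm1$ spins of each of $k$ species, in fields $u\in[-1,1]^k$. Let $S\in\mathbb Z^k$ collect their sums. Each $S_i/p$ has mean $\tanh u_i$ and variance at most $1/p$. By Chebyshev's inequality, all of them lie within $\gamma=\sqrt{300k/p}$ of their means with probability at least $299/300$.

Place a grid of spacing $3\gamma$ in $[-3/4,3/4]^k$, and assign each configuration to the grid point nearest $S/p$. This defines

$$R\ge(p/1200k)^{k/2}\ge9 \tag{9}$$

cells. Write $\pi_j(u)$ for the probability of cell $j$. Since $\tanh1>3/4$, each cell has a field $u^{(j)}\in[-1,1]^k$ with $\pi_j(u^{(j)})\ge299/300$.

*The models.* Take $p=\lfloor w\rfloor$, $\Lambda=[-1,1]^d$ and $U=u\cdot S$. Attach a bit to each configuration, and let $f$ be this bit. In model 0 the bit is fair. In model $j$ it equals 1 with probability $1/2+4\epsilon$ in cell $j$ and is fair elsewhere. These models differ only in $\nu$, and they satisfy (A1)–(A3).

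In model $j$ we have $J=1/2+4\epsilon\pi_j(u)$. Success therefore requires the event $E_j=\{\pi_j(\hat u)>1/2\}$, and these events are disjoint.

Let $N_j$ count the draws in cell $j$. By the chain rule, the relative entropy of the run under model 0 with respect to the run under model $j$ is

$$-\tfrac12\ln(1-64\epsilon^2)\,\mathbb E_0N_j\le34\epsilon^2\,\mathbb E_0N_j.$$

Pinsker's and Jensen's inequalities give

$$\frac23\le\frac1R\sum_j\Pr\nolimits_j(E_j)\le\frac1R+\sqrt{17\epsilon^2N/R}.$$

Thus $N\ge R/(60\epsilon^2)$, and eqn. 9 completes the proof. ∎

### 8.7 The rare-aggregate problem: proof of Theorem 3(b)

Put $n=\lfloor w\rfloor$, $K=\lfloor1/(10\epsilon)\rfloor\ge4$, $D=d-k-1$ and $q=\lfloor D/10^4\rfloor$. We build a model in which a competitor appears with probability $O(1/K)$. It can be suppressed in only one of about $(Kn)^{k/2}$ cells, and recognizing that cell takes more than $q$ observations there.

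*Two sets of strings.* There are sets $\mathcal C,\mathcal C'\subset\{\pm1\}^D$ with two properties:

* Any $q$ coordinates of a uniform element of either set are independent fair signs.
* $c\cdot c'\le D/8$ for all $c\in\mathcal C$ and $c'\in\mathcal C'$.

If $q=0$, take $\{\mathbf1\}$ and $\{-\mathbf1\}$. Otherwise we use the Gilbert–Varshamov argument. The binomial entropy bound gives $V=\sum_{i\le q}\binom Di\le e^{D/900}$. In a random binary matrix with $\lceil\log_2V\rceil$ rows and $D$ columns, a given nonempty set of columns sums to zero with probability at most $1/V$. There are $V-1$ such sets of size at most $q$, so some matrix has every $q$ columns linearly independent.

Let $\mathcal C$ be its row space, written with signs. It is a group under coordinatewise multiplication, and $|\mathcal C|\le2V$. By Hoeffding's inequality, a uniform sign vector $\xi$ has $\xi\cdot c>D/8$ for some $c\in\mathcal C$ with probability at most $2Ve^{-D/128}<1$. Choose $\xi$ for which this does not happen, and let $\mathcal C'=\xi\mathcal C$.

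*The models.* Let $\lambda=(u,\tau,v)$ range over $\Lambda=[-1,1]^{k+1}\times\operatorname{conv}\mathcal C$. A state is an aggregate of size $r\in\{0,1,K,K^2\}$, carrying $rn$ spins of each of $k$ species. An aggregate of size $K$ also carries a label $(i,\sigma)\in\{1,\dots,D\}\times\{\pm1\}$. Set

$$U=u\cdot S-(r-1)kn\tau-3\sigma v_i\,\mathbf1_{r=K},\qquad f=\mathbf1_{r=1}.$$

The goal has rank $k$ and width $w$, and all forces are at most $K^2kn\le L$.

Divide the spin configurations of size-$K$ aggregates into $R$ cells as in Section 8.6, with $p=Kn$. Give cell $j$ a hidden string $c^{(j)}\in\{\pm1\}^D$. The weight $\nu$ of a state is $2^{-rnk}$ times the following factor:

* $1$, if $r=0$ or $r=1$;
* $e^{-2K}$, if $r=K^2$;
* $1/(KD)$, if $r=K$, the spins lie in cell $j$ and $\sigma=c^{(j)}_i$;
* $0$ otherwise.

With $\zeta=e^{-kn\tau}\prod_{a\le k}\cosh^nu_a$, summing over states gives $J=\zeta/\mathcal Z$, where

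$$\mathcal Z=1+\zeta+\frac\theta K\zeta^K+e^{-2K}\zeta^{K^2},\qquad\theta=\sum_j\pi_j(u)\,\frac1D\sum_ie^{-3c^{(j)}_iv_i}. \tag{10}$$

Under $\Pr_0$, draw all strings independently and uniformly from $\mathcal C'$. Under $\Pr_j$, draw $c^{(j)}$ from $\mathcal C$ instead.

*Success requires finding cell $j$.* Under $\Pr_j$, choose $u=u^{(j)}$ and $v=c^{(j)}$. Then $\theta\le e^{-3}+e^3/300<1/8$. Some $\tau\in[-1,1]$ gives $\zeta=e^{1/K}$, and there

$$\frac1J-1\le e^{-1/K}\left(1+\frac e{8K}+e^{-K}\right)\le e^{-1/(2K)}.$$

Hence $J^*\ge\frac12+\frac12\tanh\frac1{4K}>\frac12+\frac1{9K}>\frac12+\epsilon$.

Now consider any design with $\pi_j(u)\le1/4$. For every other cell, Jensen's inequality bounds the inner average in eqn. 10 below by $e^{-3/8}>2/3$. Thus $\theta\ge1/2$. The minimum of $1+\zeta^K/(2K)-\zeta$ over $\zeta\ge0$ is $1-2^{1/(K-1)}(1-1/K)$, which is nonnegative because $(1+\frac1{K-1})^{K-1}\ge2$. So $\mathcal Z\ge2\zeta$ and $J\le1/2$.

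Success therefore requires $E_j=\{\pi_j(\hat u)>1/4\}$. At most three of these events occur together.

*Each sample reveals little.* We simulate the sampler by rejection. Propose a state from the model in which both values of $\sigma$ receive the factor $1/(KD)$. This model does not involve the hidden strings. Accept if $r\ne K$. If $r=K$, read the relevant hidden bit and accept exactly when it equals $\sigma$.

The accepted state has the correct distribution. The expected number of reads per accepted state is the proposal weight of size-$K$ aggregates divided by the total accepted weight. It is therefore at most

$$\frac{2\cosh3}{K}\,\frac{\zeta^K}{\mathcal Z}\le\frac{2e^2\cosh3}K<\frac{150}K,$$

where we used $\zeta^K/e^2\le\max\{1,(\zeta^K/e^2)^K\}\le\mathcal Z$.

Let $B_j$ be the number of distinct bits of $c^{(j)}$ read during the run. Then $\sum_j\mathbb E_0B_j\le150N/K$. By the first property of $\mathcal C$ and $\mathcal C'$, the laws $\Pr_j$ and $\Pr_0$ agree on runs with $B_j\le q$. Consequently

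$$\Pr\nolimits_j(E_j)\le\Pr\nolimits_0(E_j)+\Pr\nolimits_0(B_j\ge q+1).$$

Summing over $j$ and applying Markov's inequality gives

$$\frac{2R}3\le3+\frac{150N}{K(q+1)}.$$

Since $R\ge9$, we obtain $N\ge K(q+1)R/450$. Finally, $K\ge1/(20\epsilon)$, $q+1\ge10^{-4}d/(k+2)$ and $R\ge(Kn/1200k)^{k/2}$. These give $N\ge c_k\,d\,w^{k/2}\epsilon^{-1-k/2}$. ∎
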